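\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GE}{\mathrm{Ginibre}}
\newcommand{\HE}{\mathrm{Haar}}
\newcommand{\WE}{\mathrm{Wigner}}
\newcommand{\SO}{\mathbb{SO}}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}

\title{Shuffled Dice: Simulating Dynamics on Gaussian and Random Orthogonal Ensembles in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Householder Dice algorithm simulates $T$ adaptive products with an $n\times n$ Gaussian or Haar matrix in $O(nT^2)$ operations, although the products contain only $nT$ numbers. We prove that its cost is optimal for exact simulation in real arithmetic. We then show that the second factor of $T$ can be almost entirely removed if the simulation only has to be right for polynomial-time experiments. For every $\varepsilon>0$ there is a $\beta>0$ such that, for $T\le n^\beta$, a new algorithm named Shuffled Dice takes $nT^{1+\varepsilon}\polylog(n)$ operations and $nT^\varepsilon\polylog(n)$ memory. Its correctness rests on the conjectured hardness of Gaussian graph matching: any efficient experiment that notices the substitution yields an efficient test for correlation between two unlabeled Gaussian graphs, at polynomially small correlation. Under the same conjecture, tall Gaussian matrices admit trapdoors with nearly linear multiplication time. The algorithm assembles the large matrix from shuffled copies of a few small ones, so that one matrix-vector product becomes a short sequence of rectangular matrix multiplications.
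\end{abstract}

\section{Introduction}

Many facts about large random systems were first seen in a simulation. A typical experiment runs an iteration
\begin{equation}\label{eq:dyn}
x_{t+1}=f_t(M_tx_t,x_t,x_{t-1},\ldots),\qquad 1\le t\le T,
\end{equation}
in which each $M_t$ is a random $n\times n$ matrix $Q$ or its transpose. Krylov methods, approximate message passing and gradient descent with a random design all have this form. When $Q$ is Gaussian or Haar distributed, Lu's Householder Dice (HD) algorithm \cite{Lu} simulates \eqref{eq:dyn} exactly without generating $Q$. It needs $O(nT^2)$ operations and $O(nT)$ memory.

Is the second factor of $T$ necessary? Writing down the products takes only $nT$ operations. HD pays more because each answer has to be consistent with all earlier ones, so every step goes through the whole history. We show that no exact simulator in real arithmetic can avoid this cost, even with free preprocessing (Theorem~\ref{thm:lower}).

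Our main result is that the cost can be avoided once we use the fact that experiments are themselves efficient computations. We propose an algorithm, \emph{Shuffled Dice} (SD), with the following costs up to $\polylog(n)$ factors. Here $\varepsilon>0$ is arbitrary, $\beta=\beta(\varepsilon)>0$, and $\omega<2.372$ is the exponent of matrix multiplication.
\begin{center}
\begin{tabular}{llll}
\hline
 & Time & Memory & Equivalence to direct simulation\\
\hline
HD & $nT^2$ & $nT$ & exact\\
SD, $T\le n^\beta$ & $nT^{1+\varepsilon}$ & $nT^\varepsilon$ & computational\\
SD, $T\le \sqrt n$ & $nT^{\omega-1+\varepsilon}$ & $nT^{\omega-2+\varepsilon}$ & computational\\
\hline
\end{tabular}
\end{center}
The maps $f_t$ need only be efficiently computable. They may be discontinuous, nonseparable or chaotic. Theorem~\ref{thm:main} is an unconditional reduction: an experiment that tells SD from a true Gaussian matrix can be used to detect polynomially small correlation between two unlabeled Gaussian graphs. This task is conjectured to be hard (Conjecture~\ref{conj}), and the equivalence in the last two rows is conditional on that conjecture.

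The idea is to reuse one small Gaussian matrix $H$, which we call a die. Let $H_g$ be a randomly shuffled submatrix of $H$, and let $Z$ be Gaussian noise. If graph matching is hard, then $\rho H_g+\sqrt{1-\rho^2}\,Z$ looks independent of $H$ for small $\rho$. We make the same replacement inside $Z$, and repeat until no visible noise is left. What remains is a sum of shuffled copies of $H$ that roughly imitates a fresh Gaussian matrix. We turn such sums into accurate imitations of Haar blocks of size about $T$, and connect the blocks in a butterfly network. The roughly $n/T$ blocks in a layer all use the same dice. They can therefore be applied together by fast rectangular matrix multiplication, and this is where the time is saved.

Computational hardness has been used to speed up random matrix products before. Vaikuntanathan and Zamir \cite{VZ} and Braverman and Newman \cite{BN} construct \emph{trapdoored matrices}, which look random but can be applied in nearly linear time. Over finite fields their constructions rest on standard assumptions. Over the reals, \cite{VZ} conjectures that a short Kac walk already looks Haar distributed. That conjecture would cover every $T$, but it assumes outright the existence of the fast matrix one is looking for. What is proved about the walk includes its pseudorandomness against low-degree polynomials \cite{PSV} and the mixing of $T$ columns after about $nT$ rotations \cite{PSV,CQSYZ}; the latter again means $nT$ operations per product. Our assumption concerns two dense unstructured matrices, has been studied for unrelated reasons, and involves no fast transform. Hidden random subgraphs were used for a different purpose, to save communication, in \cite{ABIKN}. We credit the sources of individual proof techniques where they are used.

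Section~\ref{sec:ex} gives two examples. Section~\ref{sec:main} develops the algorithm, proves the reduction, and ends with the lower bounds. Section~\ref{sec:concl} concludes.

\section{Motivating Examples}\label{sec:ex}

The comparisons below are asymptotic operation counts and assume Conjecture~\ref{conj}. We report no timings, since the logarithmic factors in SD are far too large for it to compete with HD at present-day dimensions.

\subsection{Long Runs of Iterative Methods}

Two experiments studied in \cite{Lu} are iterative soft thresholding for the lasso and a spectral method for generalized linear models. Apart from the products with $Q$, a soft thresholding step takes $O(n)$ operations. With SD, a run of $T\le n^\beta$ steps costs nearly the same as these coordinatewise operations alone.

For the spectral method, the Lanczos iteration finds the top eigenvalue to relative accuracy $n^{-2/3}$ in $T=O(n^{1/3}\log n)$ steps. HD then needs $n^{5/3+o(1)}$ operations, and SD needs $O(n^{1.46})$.

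\subsection{Tall Matrices Shown in Full}

The queries $e_1,\ldots,e_T$ reveal an entire $n\times T$ matrix. For $T\le n^\beta$, SD thus produces a tall matrix that looks Gaussian to an efficient observer who sees every entry. Yet this matrix and its transpose can be applied any number of times, each in $nT^\varepsilon\polylog(n)$ operations. It is a trapdoored matrix in the sense of \cite{VZ}, and it inherits every efficiently testable property of a Gaussian sketch.

\section{Main Results}\label{sec:main}

\emph{Notation}: We write $\norm{\cdot}$ for the Euclidean or operator norm and $\norm{\cdot}_F$ for the Frobenius norm. $\GE(m,n)$ is the ensemble of $m\times n$ matrices with i.i.d.\ standard normal entries, and $\HE(n)$ is the uniform law on the orthogonal group. $\WE(N)$ is the ensemble of symmetric $N\times N$ matrices with zero diagonal and i.i.d.\ standard normal entries above it. A \emph{frame} is a matrix with orthonormal columns. The positive constants $c,C$ may change from line to line, and $n$ is always sufficiently large. As in \cite{Lu}, the cost of a simulator counts arithmetic operations and scalar random draws.

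\subsection{Preliminaries}

A \emph{$T$-query experiment} of size $s$ and precision $p$ is a randomized Boolean circuit of size $s$ that makes at most $T$ adaptive queries and then accepts or rejects. A query is a dyadic vector $x$ with $\norm x\le1$, together with a choice of $Q$ or $Q\tran$. Each coordinate of the product is clipped to $[-2^p,2^p]$ and rounded at random, without bias, to an adjacent multiple of $2^{-p}$. Let $F(Q)$ be the acceptance probability. Coupling the roundings gives
\begin{equation}\label{eq:lip}
|F(Q)-F(Q')|\le 2^pT\sqrt n\,\norm{Q-Q'}.
\end{equation}
The \emph{advantage} of the experiment between two ensembles is the absolute difference of the two values of $\E F(Q)$.

A \emph{test} is a randomized circuit with output in $[-1,1]$ that reads real inputs to finite precision. We use the same letter for a test and for its mean output as a function of its input. Its advantage is again a difference of means.

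We next recall the correlated Wigner model. Let $A,A'\sim\WE(N)$ and a uniform permutation $\pi$ be independent. Let $\PP_r$ be the law of $(A,B)$, where
\[
B_{ij}=rA_{\pi(i)\pi(j)}+\sqrt{1-r^2}\,A'_{ij}.
\]
An \emph{$(N,r)$-detector} is a test that decides between $\PP_r$ and $\PP_0$ with both error probabilities at most $1/N$.

\begin{conjecture}\label{conj}
For every fixed $\alpha>0$, the minimum size of an $(N,N^{-\alpha})$-detector grows faster than every polynomial in $N$ \emph{(weak form)}. It is at least $\exp(N^c)$ for some $c=c(\alpha)>0$ and all large $N$ \emph{(strong form)}.
\end{conjecture}

Detection is statistically possible down to $r^2\asymp(\log N)/N$ \cite{WXY}, whereas the polynomial-time algorithm of \cite{DL} needs constant $r$. The conjecture is the circuit version of the gap predicted by low-degree calculations. For correlated Erd\H{o}s--R\'enyi graphs, polynomials of degree $O(1/r)$ fail \cite{DDL}; see \cite{OPH,EG} for weighted and Gaussian graphs.

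Let $M(T,n)$ be the number of operations needed to multiply a $T\times T$ matrix by a $T\times\lceil n/T\rceil$ matrix with a bilinear algorithm, including reading the input. Lotti and Romani \cite{LR} proved that for every $\varepsilon>0$ there is an integer $j$ such that a $T\times T$ by $T\times T^j$ product takes $O(T^{j+1+\varepsilon})$ operations. Put $\beta=1/(j+1)$. Splitting the columns into batches gives
\begin{equation}\label{eq:mm}
M(T,n)=O(nT^\varepsilon)\ \text{ for }T\le n^\beta,\qquad
M(T,n)=O(nT^{\omega-2+\varepsilon})\ \text{ for }T\le\sqrt n.
\end{equation}
The bound $\omega<2.372$ is from \cite{ADVXXZ}, and a recent preprint \cite{OAI} gives $\omega\le9/4$.

Besides standard Gaussian concentration and norm bounds, we use four facts.
\begin{enumerate}
\item[(F1)] Let $\Gamma$ be bidiagonal with independent entries, $\chi_n,\ldots,\chi_1$ on the diagonal and $\chi_{n-1},\ldots,\chi_1$ next to it. If $U,V\sim\HE(n)$ and $\Gamma$ are independent, then $U\Gamma V\sim\GE(n,n)$ \cite{Sil}.
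\item[(F2)] The transcript of $T$ adaptive products with $Q\sim\HE(n)$ or $Q\tran$ determines frames $X,Y$ with at most $T$ columns. Given the transcript, $Q$ is uniform on $\{Q:QX=Y\}$ \cite[proof of Theorem 2]{Lu}.
\item[(F3)] If $E$ is the upper half of a uniform $2k\times T$ frame and $k\ge T$, then $E\tran E$ has density proportional to $[\det W\det(I-W)]^{(k-T-1)/2}$ on $0\prec W\prec I$ \cite[Section 3.3]{Mui}.
\item[(F4)] The operator $\mathcal T_\theta f(y)=\E f(\theta y+\sqrt{1-\theta^2}Z)$, with $Z$ standard Gaussian, multiplies Hermite polynomials of degree $i$ by $\theta^i$. For $j\ge2$ and $\theta^2(j-1)\le1$, it is a contraction from Gaussian $L^2$ to $L^j$ \cite[Chapter 5]{Jan}.
\end{enumerate}

\paragraph{Parameters.} Fix $0<\alpha\le1/40$. Given $T\le n$ and an integer accuracy parameter $b\ge\log_2n$, set
\[
N=\lceil T^{1+10\alpha}b^{2/\alpha}\rceil,\quad r=\tfrac12N^{-\alpha},\quad \rho=r^5,\quad \lambda=\sqrt{1-\rho^2},\quad k=\lfloor\rho N/2\rfloor,\quad m=2k.
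\]
Let $q$ be the least positive integer with $\bar n:=k2^q\ge n$. Then
\begin{equation}\label{eq:par}
k\ge Tb^{10},\qquad N^{-1/3}\le\rho\le b^{-10},\qquad q\le b,\qquad 2^{q-1}\le\lceil n/T\rceil,\qquad N,\bar n\le2^{2b}.
\end{equation}
Finally, let $L=C_0b$ and $J=\lceil L/\rho^2\rceil$. We call an error \emph{small} if it is at most $2^{O(b)}e^{-cL}$, with absolute constants that do not depend on $C_0$. The integer $C_0$ is taken so large that each small error below is less than $2^{-10b}$.

We describe our tests as if they could compute with real numbers and draw Gaussian or Haar matrices exactly. The numbers they compute are used in two ways. They enter an experiment through polynomials and matrix exponentials, where \eqref{eq:lip} applies, or they are compared with a threshold that has inverse-polynomial slack. Each test runs the experiment at most $2^{Cb}$ times, with $C$ depending on $\alpha$. Hence $\poly(b)$ bits of working precision suffice, at a polynomial cost in size.

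\subsection{A Large Matrix from Small Haar Blocks}

This part of the construction needs no hardness assumption. Split the $\bar n$ coordinates into groups of size $k$, indexed by $a\in\{0,1\}^q$. A \emph{layer} of type $\ell$ pairs the groups whose indices differ only in bit $\ell$, and applies an $m\times m$ block to each pair. A \emph{sweep} consists of layers of types $1,\ldots,q$. A \emph{butterfly} is a product of $L$ sweeps.

\begin{lemma}\label{lem:butterfly}
Let $U$ be a butterfly whose blocks are independent and uniform on $\SO(m)$. There is a small $\eta$ such that, for every frame $X$ with at most $T$ columns, $UX$ is within total variation distance $\eta$ of a uniform frame.
\end{lemma}

\begin{proof}
We may assume that $X$ has exactly $T$ columns. We couple the chain started at $X$ with one started at a uniform frame, marking the latter with tildes. As in the analysis of Kac's walk in \cite{PS}, we first bring the chains close and then make them meet.

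Let $X_a$ be the rows of the current frame in group $a$, and put $W_a=2^qX_a\tran X_a$. The average of the $W_a$ is always $I$. After a layer, the law of the frame is invariant under $\SO(k)$ acting on each group separately. Since $k>T$, this action is transitive on the frames with given $(W_a)$. It therefore suffices to couple these Gram matrices.

By the polar decomposition, a block acting on the pair $\{a,a'\}$ performs the update
\[
(W_a,W_{a'})\leftarrow(S+\Xi,\ S-\Xi),\qquad S=\tfrac12(W_a+W_{a'}),\quad \Xi=S^{1/2}\xi S^{1/2}.
\]
Here $\xi=2E\tran E-I$ is independent of the past, with $E$ as in (F3). Put $\kappa=1/(10q)$. Concentration on the sphere and a net argument give
\[
\PP(\norm\xi>\kappa)\le2\cdot9^Te^{-ck\kappa^2}\le e^{-b^2}.
\]
Up to a small error, then, every update in either chain has $\norm\xi\le\kappa$, and so $(1-\kappa)S\preceq S\pm\Xi\preceq(1+\kappa)S$. With the terms $\Xi$ omitted, a sweep would replace each $W_a$ by the global average $I$. Thus $(1-\kappa)^qI\preceq W_a\preceq(1+\kappa)^qI$ at the end of every sweep. It follows that $0.8I\preceq W_a\preceq1.25I$ at all times after the first sweep.

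In sweeps $2,\ldots,L-1$ we use the same $\xi$ in both chains. The inequality $\norm{S^{1/2}-\tilde S^{1/2}}\le\norm{S-\tilde S}/(2\sqrt{0.8})$ gives $\norm{\Xi-\tilde\Xi}\le2\kappa\norm{S-\tilde S}$. Let $\Delta=\max_a\norm{W_a-\tilde W_a}$. Each layer averages the differences $W_a-\tilde W_a$ in pairs and perturbs them by at most $2\kappa\Delta$. The differences sum to zero, so pure averaging would remove them in one sweep. Hence a sweep multiplies $\Delta$ by at most $(1+2\kappa)^q-1\le1/2$. Before the last sweep we have $\Delta\le2^{2-L}$.

In the last sweep we couple $\Xi$ and $\tilde\Xi$ maximally at each update. By (F3), the density of $\Xi$ given $S$ is proportional to
\[
[\det(S+\Xi)\det(S-\Xi)]^{(k-T-1)/2}.
\]
Both conditional laws give mass at least $1-e^{-b^2}$ to $\{\norm\Xi\le1/4\}$. On that set $S\pm\Xi\succeq I/2$, and the logarithms of the two displayed expressions differ by at most $2kT\Delta$. So $\Xi\ne\tilde\Xi$ with probability $O(kT\Delta+e^{-b^2})$. As long as the couplings succeed, the differences undergo pure averaging. They do not grow, and they vanish at the end of the sweep. A union bound finishes the proof.
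\end{proof}

We now take four butterflies and an independent $\bar n\times\bar n$ bidiagonal matrix $\Gamma$ as in (F1), and define
\begin{equation}\label{eq:net}
\mathcal N=\text{the upper left $n\times n$ corner of }\ U_2\tran U_1\,\Gamma\,U_4\tran U_3.
\end{equation}
This network has $D=4Lq2^{q-1}$ blocks. Composing one butterfly with the inverse of another takes care of adaptivity. The device is an orthogonal version of one used for random permutations in \cite{MPR}.

\begin{lemma}\label{lem:net}
If all blocks are independent and uniform on $\SO(m)$, then every $T$-query experiment, of any size, has small advantage between $\mathcal N$ and $\GE(n,n)$.
\end{lemma}

\begin{proof}
Consider a procedure that makes $T$ adaptive real queries to $Q$ or $Q\tran$ and whose acceptance probability is continuous in $Q$. We claim that its advantage between $Q=U_2\tran U_1$ and $\HE(\bar n)$ is at most $2\eta$. Applying the claim on each side of $\Gamma$ and using (F1) proves the lemma.

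Multiply each $U_i$ on the right by an independent rotation with a continuous density concentrated near $I$. This preserves the conclusion of Lemma~\ref{lem:butterfly}. By continuity we may therefore assume that $U_i$ has a continuous density $\phi$ with respect to $\HE(\bar n)$. The density of $U_iX$ at a frame $V$ is the average $\phi_X(V)$ of $\phi$ over $\{U:UX=V\}$. The density of $Q$ is $\int\phi(UQ)\phi(U)\,dU$, and its average over $\{Q:QX=Y\}$ is
\[
\int\phi_X(UY)\phi(U)\,dU=\int\phi_X\phi_Y\ \ge\int\big[\min(\phi_X,1)+\min(\phi_Y,1)-1\big]\ \ge1-2\eta.
\]
By (F2), this average is the likelihood ratio of the transcript. The claim follows.
\end{proof}

\subsection{Many Blocks from a Few Dice}

Applying independent blocks would still cost at least $nT$ operations per query. We now look for blocks that share their randomness. A \emph{shuffle} $g$ consists of a uniform injection $\iota:[2m]\to[N]$ and independent uniform signs $\sigma_1,\ldots,\sigma_{2m}$. For $H\sim\WE(N)$, define
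\[
(H_g)_{ij}=\sigma_i\sigma_{m+j}H_{\iota(i),\iota(m+j)},\qquad1\le i,j\le m.
\]
Throughout, $Z$ denotes a fresh sample of $\GE(m,m)$.

We intend to replace $Z$ by $\rho H_g+\lambda Z$ about $\rho^{-2}$ times. Each replacement must therefore be hidden with advantage well below $\rho^2$, whereas the conjecture only excludes nearly perfect detection. The next two lemmas close this gap. The strategy of adding noise and subtracting the low-degree part of a test is due to Nagda and Raghavendra \cite{NR}, who used it for planted clique. The Lipschitz bound in the first lemma is familiar from randomized smoothing \cite{CRK}.

\begin{lemma}\label{lem:rare}
There is an absolute constant $a\ge5$ with the following property. If a test of size $s$ accepts with probability at least $N^{-5}$ under $\PP_r$ and at most $N^{-a}$ under $\PP_0$, then there is an $(N,2r)$-detector of size $s\poly(N)$.
\end{lemma}

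\begin{proof}
View $x=(A,B)$ as a vector of upper triangular entries. Relabel $B$ at random, and run the test on $(x+z)/\sqrt2$, where $z$ is standard Gaussian. This maps $\PP_{2r}$ to $\PP_r$ and preserves $\PP_0$. Let $v(x)\in(0,1)$ be the resulting acceptance probability. With $\Phi$ the normal distribution function, the Neyman--Pearson lemma gives
\[
v(x')\le\Phi\big(\Phi^{-1}(v(x))+\norm{x-x'}\big).
\]
Thus $\psi=\Phi^{-1}\circ v$ is $1$-Lipschitz.

Let $x\sim\PP_{2r}$. Since $v$ is invariant under relabeling $B$, we may condition on $\pi$ being the identity. Then $x$ is Gaussian with covariance at most $2I$. So $\psi(x)$ deviates from its median by $t$ or more with probability at most $2e^{-t^2/4}$. From $\E v\ge N^{-5}$ we get $\PP(v\ge N^{-6})\ge N^{-6}$, which forces the median to be at least $-C\sqrt{\log N}$. Using concentration again, $v(x)\ge N^{-a_0}$ with probability at least $1-1/(2N)$, for an absolute integer $a_0\ge3$.

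Repeat the procedure $N^{a_0+1}$ times on the same $x$, and report correlation if any run accepts. With $a=a_0+2$, both errors are at most $1/N$.
\end{proof}

\begin{lemma}\label{lem:step}
If a test $f$ of size $s$ has advantage greater than $6\rho^3$ between $(H,\rho H_g+\lambda Z)$ and $(H,Z)$, then there is an $(N,N^{-\alpha})$-detector of size $s\poly(N)$.
\end{lemma}

\begin{proof}
Both laws are invariant under sign changes of the rows and columns of the second matrix. By randomizing these signs, we may assume that $f(H,\cdot)$ is invariant too. Its Hermite expansion then contains only multi-indices whose row sums and column sums are all even. In particular, with $h(y)=(y^2-1)/\sqrt2$,
\[
f(H,Y)=f_0(H)+\sum_{i,j}c_{ij}(H)h(Y_{ij})+f_{\ge4}(H,Y),\qquad\sum_{i,j}c_{ij}(H)^2\le1,
\]
where $f_{\ge4}$ contains only degrees four and higher. Put $\theta=r^4$, let $\mathcal T_\theta$ act on $Y$, and define
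\begin{equation}\label{eq:u}
u=\mathcal T_\theta f_{\ge4}=\mathcal T_\theta f-f_0-\theta^2\sum_{i,j}c_{ij}h(Y_{ij}).
\end{equation}

Let $Y_r=rH_g+\sqrt{1-r^2}\,Z$. Then $\E[h((Y_r)_{ij})\mid H]=r^2\bar h(H)$, where $\bar h(H)$ is the average of $h$ over the $\binom N2$ entries above the diagonal. Since $r\theta=\rho$, the signed advantage of $f$ is
\[
\E\,\mathcal T_\theta f(H,Y_r)-\E f_0(H)=\E u(H,Y_r)+\rho^2\,\E\Big[\bar h(H)\sum_{i,j}c_{ij}(H)\Big].
\]
We have $\E|\bar h|\le2/N$ and $|\sum c_{ij}|\le m\le\rho N$. The last term is thus at most $2\rho^3$ in absolute value, and so $\E|u(H,Y_r)|>4\rho^3$. The matrix $Y_r$ is marginally standard Gaussian, so \eqref{eq:u} gives $\E u(H,Y_r)^2\le(2+m)^2\le N^2$. By Cauchy--Schwarz and \eqref{eq:par},
\begin{equation}\label{eq:alt}
\PP\big(|u(H,Y_r)|>3\rho^3\big)\ge\rho^6/N^2\ge N^{-4}.
\end{equation}

Under the null law, $u$ is rarely this large. For fixed $H$ and a constant $j\ge2$, (F4) gives
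\[
\norm{u(H,\cdot)}_{L^j}\le\norm{\mathcal T_{\theta\sqrt{j-1}}f_{\ge4}(H,\cdot)}_{L^2}\le j^2r^{16}.
\]
Since $\rho^3=r^{15}$, a sufficiently large $j=j(\alpha)$ yields
\begin{equation}\label{eq:null}
\PP\big(|u(H,Z)|>\rho^3\big)\le(j^2r)^j\le N^{-a}/2.
\end{equation}

Each of $\mathcal T_\theta f(H,Y)$, $f_0(H)=\E_Zf(H,Z)$ and $c_{ij}(H)=\E_Z[f(H,Z)h(Z_{ij})]$ is the mean of a samplable variable with variance at most one. If $\max|Y_{ij}|\le N$, then $\poly(N)$ runs of $f$ estimate \eqref{eq:u} to within $\rho^3$, with failure probability at most $N^{-a}/2$. Accept if $\max|Y_{ij}|\le N$ and the estimate exceeds $2\rho^3$ in absolute value.

Given $(A,B)$, apply this test to $H=A$ and $Y_{ij}=\sigma_i\sigma_{m+j}B_{i,m+j}$, with random signs. This pair has the law of $(H,Y_r)$ under $\PP_r$, and that of $(H,Z)$ under $\PP_0$. By \eqref{eq:alt} and \eqref{eq:null}, Lemma~\ref{lem:rare} applies.
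\end{proof}

After $J$ replacements with independent shuffles, $Z$ has become
\begin{equation}\label{eq:X}
X^+=X+\lambda^JZ,\qquad\text{where}\quad X=\rho\sum_{j=0}^{J-1}\lambda^jH_{g_j}.
\end{equation}
The remaining noise has weight $\lambda^J\le e^{-L/2}$, and the algorithm will drop it. However, the bound $6J\rho^3$ on the accumulated advantage is too weak to be summed over all $D$ blocks. To improve it, we map our matrices into $\SO(m)$ and multiply them. Put
\[
K(X)=\frac{X-X\tran}{8\sqrt m}.
\]
The next lemma treats true Gaussian factors. It uses a contracting coupling, in the spirit of \cite{Oli}.

\begin{lemma}\label{lem:mix}
For large $m$ and independent $Z_1,\ldots,Z_L\sim\GE(m,m)$, there is a coupling with a uniform $O\in\SO(m)$ such that $\E\norm{e^{K(Z_1)}\cdots e^{K(Z_L)}-O}_F\le\pi\sqrt m\,e^{-cL}$.
\end{lemma}

\begin{proof}
The law of $S=e^{K(Z)}$ is invariant under conjugation. Conjugation by $\SO(m)$ acts absolutely irreducibly on skew-symmetric matrices for $m\ge5$. Schur's lemma and a trace computation therefore give, for every skew-symmetric $V$,
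\[
\E\,SVS\tran=\zeta V,\qquad\zeta=\frac{\E[(\tr S)^2-\tr S^2]}{m(m-1)}.
\]
With probability tending to one, $\norm{K(Z)}\le1$ and $\norm{K(Z)}_F^2\ge m/64$. On $[-1,1]$ we have $0\le\cos x\le1-x^2/3$, so in that event $0\le\tr S\le(1-1/192)m$. Hence $\zeta\le1-c$.

Give $\SO(m)$ the geodesic distance induced by the Frobenius norm. Its diameter is at most $\pi\sqrt m$. Write two points as $U$ and $Ue^V$, where $\norm V_F$ is their distance. Multiply the first on the right by $S$, and the second by $e^{-V/2}Se^{V/2}$, which has the same law. The new points are joined by the curve $z\mapsto Ue^{zV/2}Se^{zV/2}$, $0\le z\le1$. Its length is $\frac12\norm{VS+SV}_F$, whose mean square is $\frac12(1+\zeta)\norm V_F^2$. Iterate this coupling $L$ times, starting from $I$ and from a uniform point.
\end{proof}

We also need a form of the XOR lemma. Results of this kind go back to \cite{Lev}, and to \cite{MT} for indistinguishability. We prove the version that we use.

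\begin{lemma}\label{lem:xor}
Let $\mu,\nu$ be laws samplable by circuits of size $s$, let $f$ be a test of size $s$ on $t$-tuples, and let $0<\delta\le1/2$. If
\[
\Big|\int f\,d(\mu-\nu)^{\otimes t}\Big|>(2\delta)^t+2^{t+2}e^{-N\delta^2/8},
\]
then a test of size $(2N)^t\poly(s,t,N)$ has advantage greater than $\delta$ between $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
Suppose that there is no such test. Let $f_t=f$, and define $f_{j-1}$ from $f_j$ as follows. On input $w_{<j}$, average $N$ independent runs of $f_j(w_{<j},w)-f_j(w_{<j},w')$, with fresh $w\sim\mu$ and $w'\sim\nu$. Clip the average to $[-2\delta,2\delta]$, and divide by $2\delta$.

For each fixed $w_{<j}$, the test $f_j(w_{<j},\cdot)$ satisfies the size bound. So the mean of the average lies in $[-\delta,\delta]$. By Hoeffding's inequality, clipping changes this mean by at most $4e^{-N\delta^2/8}$. The numbers $I_j=|\int f_j\,d(\mu-\nu)^{\otimes j}|$ thus satisfy
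\[
I_j\le2\delta I_{j-1}+2^{j+1}e^{-N\delta^2/8},\qquad I_0\le1.
\]
Iterating contradicts the hypothesis.
\end{proof}

\subsection{Gaussian Random Matrices}

Algorithm~\ref{alg} puts the pieces together. In it, $P_d$ is the Taylor polynomial of the exponential of degree $d=\lceil\rho^{-2}\rceil$.

\begin{algorithm}[ht]
\caption{Shuffled Dice for $\GE(n,n)$}\label{alg}
\begin{algorithmic}[1]
\Require The dimension $n$, the number of queries $T\le n$, and the parameters $\alpha,b$
\State Draw the dice $H_1,\ldots,H_L\sim\WE(N)$ and the bidiagonal matrix $\Gamma$.
\For{each of the $D$ blocks of the network \eqref{eq:net}}
\State For all $i,l\le L$, draw $J$ shuffles. These define a matrix $X_{il}$ from $H_i$ by \eqref{eq:X}.
\State Define the block implicitly as the ordered product $\prod_{i=1}^L\prod_{l=1}^LP_d(K(X_{il}))$.
\EndFor
\State Let $\widehat Q$ be the network \eqref{eq:net} with these blocks.
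\State To apply $\widehat Q$ or $\widehat Q\tran$, go through the layers in turn, running all blocks of a layer in lockstep.
\end{algorithmic}
\end{algorithm}

We first count operations. A product with $\widehat Q$ passes through $4Lq$ layers. Each block has $L^2$ factors, each factor takes $d$ products with some $K(X_{il})$, and each of these takes $2J$ products with a shuffled die or its transpose. This makes $b^{O(1)}\rho^{-4}$ rounds.

In one round, all $2^{q-1}\le\lceil n/T\rceil$ blocks of the layer use the same die $H_i$. Each block scatters its vector, with signs, into $\R^N$. We multiply $H_i$ by the matrix having these vectors as columns, and each block gathers its result. Cutting $H_i$ into $T\times T$ pieces shows that the round costs $O((N/T)^2M(T,n))$. The cost of a product is therefore at most
\begin{equation}\label{eq:cost}
b^{O(1)}\rho^{-4}(N/T)^2M(T,n)\le b^{O(1/\alpha)}\,T^{45\alpha}M(T,n).
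\end{equation}
The same bound covers drawing and storing the $L$ dice and the $DL^2J$ shuffles. Nothing is updated between queries.

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $\alpha,C>0$ such that the following holds for all large $n$, all $T\le n$ and all integers $b\ge\log_2n$.
\begin{enumerate}
\item[(a)] The setup time of Algorithm~\ref{alg}, its memory, and its time per product are each at most $b^CT^\varepsilon M(T,n)$.
\item[(b)] Suppose that a $T$-query experiment of size $s$ and precision $p\le b$ has advantage $\gamma\ge2^{-b}$ between $\widehat Q$ and $\GE(n,n)$. Then there is an $(N,N^{-\alpha})$-detector of size at most $(snb/\gamma)^C$, where $N\ge T$ is the dimension of the dice.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\alpha=\min(\varepsilon/45,1/40)$. Part (a) is \eqref{eq:cost}. We prove (b) in four steps.

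\emph{Step 1: restoring the noise.} Call a block \emph{padded} if each factor $P_d(K(X_{il}))$ is replaced by $e^{K(X_{il}^+)}$, with independent noise matrices in \eqref{eq:X}. Padded blocks lie in $\SO(m)$. Outside an event of small probability, all dice have norm at most $3\sqrt N$ and all noise matrices have norm at most $3\sqrt m$. Since $\rho/(1-\lambda)\le2/\rho$, we then have $\norm{K(X_{il})}\le2\rho^{-3/2}$. As $K$ takes skew-symmetric values,
\[
\norm{P_d(K(X_{il}))-e^{K(X_{il}^+)}}\le\frac{(2\rho^{-3/2})^{d+1}}{(d+1)!}+\lambda^J\le2e^{-L/2}.
\]
There are $2^{O(b)}$ factors, and $\E\norm\Gamma\le2^{O(b)}$. By \eqref{eq:lip}, padding all blocks changes the acceptance probability by a small amount. Together with Lemma~\ref{lem:net}, this shows that the experiment has advantage at least $\gamma/2$ between the network with padded blocks and the network with independent uniform blocks.

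\emph{Step 2: isolating one block.} Given $\mathbf H=(H_1,\ldots,H_L)$, the padded blocks are independent and efficiently samplable. Replace them by uniform blocks one at a time. At some position the acceptance probability changes by at least $\gamma/(2D)$. Let $f(\mathbf H,O)$ be the test that puts $O$ in this position, samples the rest of the corresponding hybrid network, and runs the experiment. It has size $\poly(s,n,b)$. By \eqref{eq:lip}, it is $2^{O(b)}$-Lipschitz in $O\in\SO(m)$. Let $f_*$ be its mean when $O$ is uniform and independent of $\mathbf H$. Its mean for a padded $O$ differs from $f_*$ by at least $\gamma/(2D)$.

\emph{Step 3: isolating one die.} Let $\mu$ be the law of $(H,X_1^+,\ldots,X_L^+)$, where the $X_l^+$ are built from $H$ by \eqref{eq:X} and are independent given $H$. Let $\nu$ be the law of $(H,Z_1,\ldots,Z_L)$. For $w=(H,Y_1,\ldots,Y_L)$, write $\Pi(w)=e^{K(Y_1)}\cdots e^{K(Y_L)}$. A padded block is $\Pi(w_1)\cdots\Pi(w_L)$ with independent $w_i\sim\mu$, whose first components form $\mathbf H$.

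Put $\delta=\sqrt\rho$, and let $t$ be the least integer with $(2\delta)^t\le\gamma/(8D)$. Then $1\le t\le3b\le L$. Since $1/(2\delta)\ge(2N)^{2\alpha}$, we also have
\begin{equation}\label{eq:size}
(2N)^t\le2N(8D/\gamma)^{1/(2\alpha)}.
\end{equation}
Let $\tilde f(w_1,\ldots,w_t)$ be the test that draws $w_{t+1},\ldots,w_L$ from $\mu$ and runs $f(\mathbf H,\Pi(w_1)\cdots\Pi(w_L))$.

Expand $(\mu-\nu)^{\otimes t}$ into $2^t$ signed product measures. In every term except $\mu^{\otimes t}$, some $w_i$ has law $\nu$. The factor $\Pi(w_i)$ is then independent of $\mathbf H$ and of the other factors. By Lemma~\ref{lem:mix}, replacing it by a uniform rotation changes the integral of $\tilde f$ by a small amount. After this replacement the whole product is uniform and independent of $\mathbf H$, so the integral is $f_*$. The signs of these $2^t-1$ terms sum to $-1$. Up to a small error, therefore,
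\[
\int\tilde f\,d(\mu-\nu)^{\otimes t}\quad\text{equals}\quad\int\tilde f\,d\mu^{\otimes t}-f_*.
\]
The left side is thus at least $\gamma/(4D)$ in absolute value. As $N\delta^2\ge m\ge b^{10}$, the hypothesis of Lemma~\ref{lem:xor} holds. By \eqref{eq:size}, we obtain a test of size $\poly(s,n,b,1/\gamma)$ with advantage greater than $\delta$ between $\mu$ and $\nu$.

\emph{Step 4: isolating one shuffle.} We pass from $\nu$ to $\mu$ in $LJ$ moves. Each move changes one of the $L$ matrices from
\[
\rho\sum_{i<j}\lambda^iH_{g_i}+\lambda^jZ\qquad\text{to}\qquad\rho\sum_{i<j}\lambda^iH_{g_i}+\lambda^j(\rho H_{g_j}+\lambda Z).
\]
The partial sum and the other $L-1$ matrices can be sampled from $H$ alone. Some move therefore gives a test between $(H,Z)$ and $(H,\rho H_g+\lambda Z)$ with advantage greater than
\[
\frac{\delta}{LJ}\ge\frac{\rho^{5/2}}{2L^2}>6\rho^3,
\]
where we used $\rho^{-1/2}\ge b^5$. Lemma~\ref{lem:step} now supplies the detector.
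\end{proof}

Call a quantity \emph{negligible} if it decays faster than every inverse power of $n$.

\begin{corollary}\label{cor:main}
Assume the strong form of Conjecture~\ref{conj}. For every $\varepsilon>0$ there is a $\beta>0$ such that, for $T\le n^\beta$, one can simulate $T$ adaptive products with $\GE(n,n)$ in $nT^{1+\varepsilon}\polylog(n)$ operations and $nT^\varepsilon\polylog(n)$ memory. Every $T$-query experiment of polynomial size and precision at most $\log^2n$ has negligible advantage. For $T\le\sqrt n$, the same holds with both costs multiplied by $T^{\omega-2}$. If $T\ge n^{c'}$ for a fixed $c'>0$, the weak form of the conjecture suffices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and \eqref{eq:mm} with $\varepsilon/2$ and $b=\lceil\log^2n\rceil$. A non-negligible advantage gives detectors of size $\poly(n)$ for infinitely many $n$. If $T\ge n^{c'}$, this size is $\poly(N)$, contrary to the weak form. In general, first increase $T$ to at least $b^{1/c}$, where $c$ comes from the strong form. This costs a $\polylog(n)$ factor and makes $\exp(N^c)\ge e^b$ superpolynomial in $n$.
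\end{proof}

\subsection{Haar Matrices and Other Ensembles}

A rectangular Gaussian matrix is a corner of a square one. If $G,G'\sim\GE(n,n)$ are independent, then $(G+G\tran)/\sqrt2$ is a GOE matrix and $(G+iG')/\sqrt2$ is complex Ginibre. Corollary~\ref{cor:main} thus covers these ensembles. The Haar case takes one more step.

\begin{corollary}
Corollary~\ref{cor:main} also holds for $\HE(n)$.
\end{corollary}

\begin{proof}
Define $K$ with $n$ in place of $m$, draw a uniform sign $\sigma$, and set
\[
Q=\operatorname{diag}(\sigma,1,\ldots,1)\,P_L(K(G_1))\cdots P_L(K(G_L)).
\]
If all $\norm{G_l}=O(\sqrt n)$, each factor is within $e^{-L}$ of the rotation $e^{K(G_l)}$. For independent Gaussian $G_l$, Lemma~\ref{lem:mix} and \eqref{eq:lip} show that the advantage between $Q$ and $\HE(n)$ is negligible.

A product with $Q$ or $Q\tran$ takes $2L$ queries to each $G_l$. Under the norm bound, making these queries with precision $Cb$ changes the result by at most $2^{-10b}$. Now replace the $G_l$, one at a time, by independent outputs of Algorithm~\ref{alg}, run with $2LT$ and $Cb$ in place of $T$ and $b$. These outputs also satisfy the norm bound outside a negligible event, by Step 1 above and because $\bar n\le2n$ in this range of $T$. Each replacement has a negligible effect, as in the proof of Corollary~\ref{cor:main}. The costs grow by a $\polylog(n)$ factor.
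\end{proof}

\subsection{The Cost of Statistical Equivalence}

We finish by showing why computational equivalence was needed. An \emph{arithmetic simulator} has countably many real registers. Their initial contents have an arbitrary law independent of the queries, so preprocessing and randomness are free. Apart from receiving queries, it changes registers only by the operations $+,-,\times,\div,\sqrt{\cdot}$. Writing an output coordinate also counts as an operation. It may choose its instructions and addresses by any measurable rule. HD is a simulator of this kind.

A \emph{linear circuit} is a directed acyclic graph with real weights on its edges, in which each non-input vertex computes the weighted sum of its predecessors. Once its random choices are fixed, Algorithm~\ref{alg} is a linear circuit.

The following proofs adapt classical counts of dimensions and of sign patterns. For related uses of counting, see \cite{FHM} on dynamic algebraic problems and \cite{VZ} on random matrices.

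\begin{theorem}\label{thm:lower}
Let $2\le T\le n$ and $h=\lfloor T/2\rfloor$.
\begin{enumerate}
\item[(a)] Suppose that, on every sequence of $T$ real queries, the answers of an arithmetic simulator are within total variation distance $1/2$ of those of $\GE(n,n)$. Then on some sequence it performs at least $nh^2/2$ operations with probability at least $1/2$.
\item[(b)] There is an absolute $c>0$ such that, if a random matrix is always computed by a linear circuit with at most $cnT/\log n$ edges, then some $T$-query experiment of precision $\lceil3\log_2n\rceil$ and unrestricted size has advantage $1-o(1)$ between it and $\GE(n,n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Call $A\in\R^{n\times h}$ \emph{cheap} if some straight-line program with real constants and fewer than $nh/2$ operations outputs $Ax$ on a set of inputs $x\in\R^h$ of positive measure. Such a program is a semialgebraic map $R(x,y)$ of the input and of a vector $y$ of fewer than $nh$ constants. The set on which it is correct is semialgebraic, so it contains a closed ball with rational center $x_0$ and rational radius $z>0$. Then
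\[
Ae_j=\big[R(x_0+ze_j,y)-R(x_0,y)\big]/z,\qquad1\le j\le h.
\]
For fixed $(R,x_0,z)$, this confines $A$ to a semialgebraic set of dimension less than $nh$. There are countably many such triples, so the cheap matrices lie in a Borel null set $\mathcal Z$.

Query $e_1,\ldots,e_h$, and collect the answers in a matrix $A$. Then query $h$ independent Gaussian vectors $x$ in the span of $e_1,\ldots,e_h$. For a true Gaussian matrix, almost surely $A\notin\mathcal Z$ and each later answer is $Ax$. For the simulator, this event has probability at least $1/2$.

Condition on $A\notin\mathcal Z$ and on the registers just before one of the later queries. Only countably many programs with fewer than $nh/2$ operations can be run from these registers, and each returns $Ax$ only on a null set. Hence, with probability at least $1/2$, each of the $h$ later queries costs at least $nh/2$ operations. Averaging gives a fixed query sequence with the same property.

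(b) Let $s=\lfloor cnT/\log n\rfloor$. There are $n^{O(s)}$ circuit graphs with at most $s$ edges. For each of them, the $nT$ entries in the first $T$ columns are polynomials of degree at most $s$ in at most $s$ weights. Warren's theorem \cite{War} says that $u\ge s$ polynomials of degree at most $j$ in $s$ variables have at most $(4eju/s)^s$ sign patterns without zeros. So all the circuits together realize at most $n^{O(s)}\le2^{nT/2}$ such patterns, if $c$ is small enough.

Query $e_1,\ldots,e_T$, and accept if some rounded entry is zero or the sign pattern is one of those realized. Rounding never reverses a sign, so the circuit is always accepted. A Gaussian matrix is accepted with probability at most $1/n+2^{-nT/2}$.
\end{proof}

By (F1), two exact Haar simulators and $O(n)$ further operations per query give an exact Gaussian simulator. Part (a) therefore shows that HD is optimal among exact arithmetic simulators, up to a constant factor, for both ensembles.

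\section{Conclusion}\label{sec:concl}

The cost of simulating $T$ steps of a dynamics on a Gaussian or Haar matrix depends on the kind of equivalence required. Exact simulation in real arithmetic costs $\Theta(nT^2)$. If Gaussian graph matching is hard at polynomially small correlation, equivalence for all efficient experiments costs only $nT^{1+\varepsilon}\polylog(n)$ when $T\le n^\beta$, which is close to the size of the output. We have not reached nearly linear cost per product for $T$ comparable to $n$, and we do not know a version of Shuffled Dice with practical constants.

\end{document}
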